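\documentclass[12pt]{amsart}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newenvironment{pf}{\noindent\textbf{Proof:}}{\nolinebreak\hfill$\Box$\medbreak\par}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hc}{\mathbf{H}}
\newcommand{\Hb}{\overline{\mathbf{H}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Gh}{\widehat{\Gamma}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\title[Uniformizations of the figure eight knot complement]{A short proof of
Deraux's theorem on spherical CR uniformizations of the figure eight knot
complement}
\author{Claude}
\date{Autonomous unpublished manuscript}


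\begin{document}

\begin{abstract}
Deraux showed that the figure eight knot complement has a 1-parameter family of
pairwise non-conjugate spherical CR uniformizations. We give a proof that can be
checked by hand, and that does not assume the boundary unipotent case. In that
case, discreteness comes from one Hermitian identity, and the manifold at
infinity is identified by a convexity argument. We then reach the
twist-parabolic groups by integrating a differential equation, without deforming
any polyhedron.
\end{abstract}

\maketitle

\section{Introduction}

A discrete subgroup of $PU(2,1)$ acts on the complex hyperbolic plane and on its
sphere at infinity $S^3$. If the action on the domain of discontinuity
$\Omega\subset S^3$ is free, the quotient of $\Omega$ is a 3-manifold, the
\emph{manifold at infinity} of the group. An identification of a given
3-manifold with such a quotient is called a \emph{spherical CR uniformization}.

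The first uniformization of a hyperbolic manifold, the Whitehead link
complement, is due to Schwartz~\cite{schwartzWLC,schwartzBook}. Deraux and
Falbel~\cite{derauxfalbel} later uniformized the figure eight knot complement
$M$, using one of the boundary unipotent representations found
in~\cite{falbel}. Deraux~\cite{deraux} then proved that their uniformization can
be deformed. Our goal is a simple proof of his two theorems.

\begin{thm}\label{thm:param}
For $|t|<\frac13\arccos\frac18$ there are irreducible representations
$\rho_t:\pi_1(M)\to PU(2,1)$, depending smoothly on $t$, such that the image of
each peripheral subgroup is generated by one parabolic element, with eigenvalues
$e^{it},e^{it},e^{-2it}$. The representation $\rho_0$ is the one studied by
Deraux and Falbel.
\end{thm}

The eigenvalues show that no two of these representations are conjugate in
$PU(2,1)$. They are the representations of~\cite{deraux} in different
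coordinates, see Remark~\ref{rmk:same}. The main theorem is the second one.

\begin{thm}\label{thm:main}
For all sufficiently small $|t|$, the representation $\rho_t$ is the holonomy of
a spherical CR uniformization of $M$. Its image is isomorphic to the $(3,3,4)$
triangle group.
\end{thm}

The proof in~\cite{deraux} finds all the facets of a Ford domain for $\rho_0$,
using Gr\"obner bases and interval arithmetic. It then checks enough
transversality for the combinatorics to persist, and applies the Poincar\'e
polyhedron theorem. Later uniformization results for related families
(see~\cite{acostaWLC} and~\cite{maxie26} for instance) also depend on the
combinatorics of Ford or Dirichlet domains throughout the family.

Our proof has three steps.
\begin{enumerate}
\item We index an orbit of $\rho_0$ by the vertices of a triangulation of the
plane. One identity shows that a function of the distance to orbit points is
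convex across every edge, so its local minima are global. This gives
discreteness, a tiling and a cusp neighborhood, without the Poincar\'e polyhedron
theorem (section~\ref{sec:dirichlet}).
\item Eight parabolic fixed points span a cross-polytope in $\R^4$. Half of its
facets project radially into the spinal spheres that bound a tile. This
determines the topology of the tile at infinity, and two edge cycles give the
figure eight knot group (section~\ref{sec:topology}).
\item We write down a conjugacy between the cusps of $\rho_0$ and $\rho_t$, extend
it equivariantly, and show that the extension is a diffeomorphism
(section~\ref{sec:stability}).
\end{enumerate}
Apart from the basic facts in section~\ref{sec:chg}, we quote only classical
3-manifold topology, the deepest result being Waldhausen's homeomorphism theorem.
A reader willing to quote~\cite{derauxfalbel} can skip
section~\ref{sec:topology}. As in~\cite{deraux}, the range of $t$ in
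Theorem~\ref{thm:main} is not explicit. We do not recover the description of the
Ford domain given there.

Several ingredients come from earlier work. Our tile is the Dirichlet domain
of~\cite{derauxfalbel}, where its boundary at infinity is also described. Parker,
Wang and Xie~\cite{pwx} analyzed its bisector intersections by hand, and Ma and
Xie~\cite{maxie23} used it to study loxodromic deformations. The passage from
local to global minima is in the spirit of Conway's climbing
lemma~\cite{conway}. The third step is a version of the Ehresmann--Thurston
principle (see~\cite{bg}). Acosta~\cite{acosta} combined that principle with
peripheral flows to deform the CR structure on $M$, without obtaining
uniformizability. We apply it to the ball together with its boundary, where
completeness is available. Stability statements of this kind are due to
Bowditch~\cite{bowditch} in real hyperbolic space and to
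Schwartz~\cite{schwartzBook} for horotube groups, and the possibility of using
Schwartz's theorem is pointed out in~\cite{deraux}. We use neither result.

\section{Background on complex hyperbolic geometry}\label{sec:chg}

A general reference for this section is~\cite{goldman}. We use the Hermitian form
$$
\la Z,W\ra=-Z_0\overline W_0+Z_1\overline W_1+Z_2\overline W_2
$$
on $\C^3$. The complex hyperbolic plane $\Hc$ is the unit ball in $\C^2$, and a
point $z$ of the closed ball $\Hb=\Hc\cup S^3$ is identified with the vector
$(1,z)$. If $\la v,v\ra=-1$ and $z\in\Hb$, then $|\la z,v\ra|^2$ is positive and
at least $1-|z|^2$. The hyperbolic distance dominates the Euclidean one, and the
Euclidean diameter of a hyperbolic unit ball tends to $0$ as its center
approaches $S^3$.

If $v,w$ have square norm $-1$ and represent distinct points, the set of
$z\in S^3$ with $|\la z,v\ra|=|\la z,w\ra|$ is a 2-sphere, called a \emph{spinal
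sphere}. The two strict inequalities define its two sides. The fixed points in
$S^3$ of an antiholomorphic involution form a circle.

An element of $SU(2,1)$ with trace $u$ has characteristic polynomial
$X^3-uX^2+\bar uX-1$. It is parabolic if it is not diagonalizable.

The domain of discontinuity $\Omega$ of a discrete group is the set of points of
$S^3$ where orbits in $\Hc$ do not accumulate. It contains no parabolic fixed
point, and the group acts properly on $\Hc\cup\Omega$.

For $p\in S^3$, Siegel coordinates identify $\Hb\setminus\{p\}$ with
$$
\{(w_1,w_2)\in\C^2:\ 2\re w_1+|w_2|^2\le0\}.
$$
The Heisenberg translations, i.e.\ the unipotent isometries fixing $p$, act simply
transitively on each level set of $2\re w_1+|w_2|^2$.

\section{The twist-parabolic family of representations}\label{sec:family}

We start from the 2-bridge presentation
$$
\pi_1(M)=\la\, g_1,g_2,g_3\mid g_2=g_3g_1^{-1}g_3^{-1}g_1,\ g_1g_2=g_2g_3\,\ra,
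$$
with meridian $g_3$ and longitude $g_1(g_1g_2)^{-1}g_3g_2g_3^{-1}$. Setting
$a=g_1g_2$ and $r=g_2$ gives $g_1=ar^{-1}$, $g_3=r^{-1}a$ and
\begin{equation}\label{eq:pres}
\pi_1(M)=\la\, a,r\mid r^3=ara^{-2}ra\,\ra .
\end{equation}
This relation holds in the triangle group
$$
\Gamma=\la\, a,r\mid a^3,\ r^4,\ (ra)^3\,\ra,
$$
which is therefore a quotient of $\pi_1(M)$. In $\Gamma$ the longitude becomes
$$
a(r^{-1}a^{-1}r^{-1})ara^{-1}r=a(ara)ara^{-1}r=(a^{-1}r)^3=g_3^{-3}.
$$
So every peripheral subgroup maps onto a conjugate of $\la ar^{-1}\ra$.

\subsection{Construction}

Write $2c=2e^{it}+e^{-2it}$ and $\kappa=\cos 3t$, so that $\kappa>1/8$,
$4|c|^2=5+4\kappa$ and $8\re c^3=2\kappa^2+14\kappa+11$. The equations
\begin{equation}\label{eq:xy}
x^2+|y|^2=|c|^2-1,\qquad \sqrt2\,xy=c^2-\bar c
\end{equation}
have a unique solution with $0<x<|y|$, and it is smooth in $t$. Indeed, $x^2$ and
$|y|^2$ are the roots of a quadratic polynomial with discriminant
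$(8\kappa-1)/16$, and their sum and product are positive.

Let $\zeta=e^{i\pi/4}$, and define an antilinear isometry of order 8 by
$$
\sigma(Z_0,Z_1,Z_2)=(\overline Z_0,\ \zeta\overline Z_2,\ \bar\zeta\,\overline Z_1).
$$
Its square is $R=\operatorname{diag}(1,i,-i)$. Set
$$
o=(1,0,0),\qquad v_0=(c,x,y),\qquad v_k=\sigma^kv_0\quad(k\in\Z/8).
$$
By~\eqref{eq:xy}, these vectors have square norm $-1$, and
$$
\la v_0,o\ra=\la v_1,v_0\ra=\la o,v_1\ra=-c .
$$
The Gram determinant of $o,v_0,v_1$ is $3|c|^2-1-2\re c^3=-\kappa(\kappa+1)/2$,
so they form a basis. The cyclic permutation
$$
A:\ o\mapsto v_0\mapsto v_1\mapsto o
$$
is then an element of $SU(2,1)$.

\subsection{Relations}

The map $A'=\sigma A^{-1}\sigma^{-1}$ is the cyclic permutation
$o\mapsto v_2\mapsto v_1\mapsto o$. It agrees with $RA$ on the non-degenerate
plane spanned by $o$ and $v_1$. Both maps lie in $SU(2,1)$, so $A'=RA$. Hence
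\begin{equation}\label{eq:rel}
A^3=R^4=(RA)^3=1,\qquad(\sigma A)^2=A'^{-1}RA=1 .
\end{equation}
We define $\rho_t$, on $\Gamma$ and hence on $\pi_1(M)$, by $a\mapsto A$,
$r\mapsto R$. We write $P_t=AR^{-1}$.

\medskip
\noindent\textbf{Proof of Theorem~\ref{thm:param}:}
Since $R+R^{-1}=\operatorname{diag}(2,0,0)$ and $\tr(AR)=\tr A'=0$, we have
$\tr P_t=2c$. So $P_t$ has eigenvalues $e^{it},e^{it},e^{-2it}$. The vectors
$P_t^{-1}o=v_3$, $o$ and $P_to=v_0=2c\,o-v_4$ are independent, because
$o,v_3,v_4$ are. Thus the minimal polynomial of $P_t$ has degree three, and $P_t$
is parabolic. In particular $P_0$ is a single unipotent Jordan block.

If $\rho_t$ were reducible, then by taking orthogonal complements and using $R$ we
would find a proper invariant coordinate subspace containing $o$. This is
impossible since $Ao=(c,x,y)$ and $xy\ne0$. The statement about $\rho_0$ is
contained in the following remark.\hfill$\Box$

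\begin{rmk}\label{rmk:same}
The construction is forced by the traces. Let $A\in SU(2,1)$ be any matrix with
$\tr A=\tr RA=0$ and $\tr AR^{-1}=2c$. Then $A^3=(RA)^3=1$, and we can write
$Ao=(c,x,y)$ and $A^{-1}o=(RA)^{-1}o=(\bar c,x',y')$. The equalities
$\la A^{-1}o,Ao\ra=\la A^{-1}o,RAo\ra=-c$ give
$$
\sqrt2\,x'\bar x=\zeta(\bar c^{\,2}-c),\qquad
\sqrt2\,y'\bar y=\bar\zeta(\bar c^{\,2}-c).
$$
Since $|x'|^2+|y'|^2=|x|^2+|y|^2$, we get $|x'|=|y|$ and $|y'|=|x|$. After a
diagonal conjugation, $x>0$, \eqref{eq:xy} holds and $A^{-1}o=\sigma Ao$. If
$x<|y|$, this is our matrix. The other case is reduced to this one by the isometry
$Z\mapsto(\overline Z_0,\overline Z_2,\overline Z_1)$, which replaces $t$ by $-t$
and does not affect either theorem.

For the explicit matrices $G_j$ representing $g_j$ in~\cite[\S4]{deraux}, which
at $t=0$ are those of~\cite{derauxfalbel}, $G_2$ is conjugate to $R$ and
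$\tr G_1G_2=\tr G_2G_1G_2=0$. So that family agrees with ours up to isometries of
$\Hc$.
\end{rmk}

\section{Combinatorics of the Dirichlet domain in the unipotent case}
\label{sec:dirichlet}

In this section and the next one, $t=0$ and $P=P_0$. Thus $c=3/2$, and $x,y$ are
the positive square roots of $(5-\sqrt7)/8$ and $(5+\sqrt7)/8$. The
antiholomorphic involution $\iota=\sigma A$ exchanges $o$ with $v_1$, and $v_0$
with $v_2$.

Let $\T$ be the regular triangulation of the real hyperbolic plane with eight
triangles at each vertex. Its orientation-preserving symmetry group is
$$
\Gh=\la\,\sigma,A\mid\sigma^8,\ A^3,\ (\sigma A)^2\,\ra,
$$
where $\sigma$ rotates about a vertex $o$ with neighbors $v_0,\dots,v_7$, and $A$
rotates the triangle $ov_0v_1$. The subgroup $\la A,\sigma^2\ra$ of index two,
which preserves the checkerboard coloring, is $\Gamma$. By~\eqref{eq:rel}, $\Gh$
acts on $\C^3$ and on $\Hb$. We attach to the vertex $\gamma o$ of $\T$ the vector
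$\gamma o$, and denote both by the same letter.

For $z\in\Hb$ and a vertex $v$, set $h_z(v)=|\la z,v\ra|^2$. We call $v$
\emph{nearest} to $z$ if it minimizes $h_z$ among all vertices. We also set
$$
f_k(z)=\frac{\la z,v_k\ra}{\la z,o\ra},\qquad d_k=|f_k|^2-1,\qquad
D=\{z\in\Hb:\ d_k(z)\ge0\text{ for all }k\}.
$$
So $z\in D$ means that $o$ is a local minimum of $h_z$.

\subsection{Coordinates}

We use $(f_0,f_1)$ as affine coordinates on $\C^2$. Inverting the Gram matrix of
$o,v_0,v_1$, whose entries are $-1$ on the diagonal and $-3/2$ elsewhere, gives
\begin{equation}\label{eq:ball}
1-|z|^2=\tfrac34|1+f_0+f_1|^2-2\left(1+|f_0|^2+|f_1|^2\right).
\end{equation}
Let
$$
\omega=\frac{3+i\sqrt7}4,\qquad\alpha=\frac{1+2\omega}3=\frac{5+i\sqrt7}6,
$$
so that $|\omega|=1$ and $|\alpha|^2=8/9$. From
$\alpha\pm i\bar\alpha=(5\pm\sqrt7)(1\pm i)/6$ and $y/x=(5+\sqrt7)/\sqrt{18}$ we
get $o+v_1=\alpha v_0+\bar\alpha v_2$. Together with $v_k+v_{k+4}=3o$, this gives
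\begin{equation}\label{eq:linear}
1+f_1=\bar\alpha f_0+\alpha f_2,\qquad f_k+f_{k+4}=3 .
\end{equation}
In particular,
\begin{equation}\label{eq:opposite}
d_k+d_{k+4}\ge5/2 .
\end{equation}
The generators act by $f_{k+1}(\sigma z)=\overline{f_k(z)}$ and
$A(f_0,f_1)=(1/f_1,\,f_0/f_1)$.

Let $p_0$ be the point $(\omega,\omega)$, which lies in $S^3$ by~\eqref{eq:ball},
and let $p_j=\sigma^jp_0$. By~\eqref{eq:linear} and its translate
$1+f_0=\alpha f_{-1}+\bar\alpha f_1$, we have $f_{-1}(p_0)=f_2(p_0)=1$. Hence
$d_k(p_j)$ is zero for $k=j-1,\dots,j+2$, and positive for the other four values
of $k$. So the $p_j$ are eight distinct points of $D$, and
$$
p_{-2}=(1,2),\quad p_{-1}=(\bar\omega,1),\quad p_0=(\omega,\omega),\quad
p_1=(1,\bar\omega),\quad p_2=(2,1).
$$
We read off
\begin{equation}\label{eq:Ap}
A:\quad p_1\mapsto p_0\mapsto p_{-1}\mapsto p_1,\qquad p_2\mapsto p_{-2}.
\end{equation}
Therefore $P$ fixes $p:=p_1$, while $\iota$ fixes $p_0$ and $p_1$ and exchanges
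$p_{-1}$ with $p_2$. We write $D^*=D\setminus\{p_0,\dots,p_7\}$.

\subsection{The rhombus inequality}

\begin{lem}\label{lem:rhombus}
Let $uvw$ and $uvw'$ be adjacent triangles of $\T$, and let $z\in\Hb$. Then
\begin{equation}\label{eq:rhombus}
h_z(w)+h_z(w')-h_z(u)-h_z(v)\ \ge\ -\tfrac12\la z,z\ra\ \ge\ 0 .
\end{equation}
The left hand side is positive if $w=o$ and $z\in D^*$. Moreover, $p_0$ and $p_1$
are the only points of $\Hb$ where $d_0=d_1=d_2=0$.
\end{lem}

\begin{pf}
Using $\Gh$, we may assume $\{u,v\}=\{o,v_1\}$, $w=v_0$ and $w'=v_2$. The
hypothesis of the second assertion then becomes $z\in AD^*$. Put $s=1+f_1$.
By~\eqref{eq:linear},
$$
2|f_0|^2+|f_2|^2=3|f_0|^2+\tfrac98|s|^2-\tfrac94\re(\bar\alpha f_0\bar s)
=\tfrac38|s+f_0|^2+\tfrac34|s-(1+\bar\omega)f_0|^2 .
$$
Subtracting $1+|f_0|^2+|f_1|^2$ and using~\eqref{eq:ball}, we obtain
$$
d_0+d_2-d_1=\tfrac12\left(1-|z|^2\right)+\tfrac34\,|1+f_1-(1+\bar\omega)f_0|^2 ,
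$$
which proves~\eqref{eq:rhombus}.

Suppose $d_0+d_2-d_1=0$. Then $s=(1+\bar\omega)f_0$, so $|s+f_0|^2=8|f_0|^2$, and
the first identity gives $d_0=d_2$. If $d_0=d_1=0$, then $|f_1|=1$ and
$|1+f_1|=|1+\bar\omega|$. So $f_1$ is $\omega$ or $\bar\omega$, and $z$ is $p_0$ or
$p_1$. If $z\in AD$, then $h_z(v_0)=h_z(v_2)$ is the mean of $h_z(o)$ and
$h_z(v_1)$, and exceeds neither of them. So all four values are equal, and $z$ is
$p_0=Ap_1$ or $p_1=Ap_{-1}$. These points are not in $AD^*$.
\end{pf}

\subsection{The tiling}

\begin{prop}\label{prop:tiling}
Let $X=\Gamma D^*=\Gh D^*$.
\begin{enumerate}[(i)]
\item The vertex $o$ is nearest to every point of $D$.
\item $X$ is open in $\Hb$ and contains $\Hc$. The action of $\Gamma$ on $X$ is
proper, and the translates of $D^*$ are locally finite in $X$.
\item The vertices nearest to a point of $X$ are pairwise adjacent.
\item $\Gamma$ acts freely on $X\cap S^3$.
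\end{enumerate}
\end{prop}

\begin{pf}
Call the combinatorial distance from $o$ the \emph{level} of a vertex. For
$n\ge1$, let $m_n(z)$ be the minimum of $h_z(v)-h_z(u)$ over the edges $uv$ with
$u$ of level $n-1$ and $v$ of level $n$. Writing $e=\frac12(1-|z|^2)$, we claim
that
\begin{equation}\label{eq:climb}
m_{n+1}\ge m_n+e\ \text{ on }\Hb,\qquad m_2>m_1\ge0\ \text{ on }D^*.
\end{equation}
Let $u,v,w$ be a path with levels $n-1,n,n+1$. Number the neighbors $u_j$ of $v$
cyclically, so that $u=u_0$ and $w=u_k$ with $k\in\{2,3,4\}$. Put
$\lambda_j=h_z(u_j)-h_z(v)$, so $-\lambda_0\ge m_n$. Lemma~\ref{lem:rhombus} gives
$$
\lambda_0+\lambda_2\ge\lambda_1+e,\qquad\lambda_1+\lambda_3\ge\lambda_2+e .
$$
\begin{itemize}
\item If $k=2$, then $u_1$ has level $n$, so
$\lambda_2\ge h_z(u_1)-h_z(u_0)+e\ge m_n+e$.
\item If $k=3$, the sum of the two inequalities gives
$\lambda_3\ge-\lambda_0+e$.
\item If $k=4$, then~\eqref{eq:opposite} gives
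$\lambda_4\ge-\lambda_0+\frac52h_z(v)>-\lambda_0+e$.
\end{itemize}
When $n=1$ and $z\in D^*$, the lemma also gives $\lambda_0+\lambda_2>\lambda_1$,
so $\lambda_k>m_1$ in all three cases. This proves~\eqref{eq:climb}.

On $D$ all the $m_n$ are non-negative, which gives~(i). For $z\in\Hc$ we have
$m_n\to\infty$, so $h_z$ has a minimum and $z\in X$.

The open set $O=\{m_2>0\}$ contains $D^*$. On $O$ we have $m_n>0$ for all $n\ge2$.
So every point of $O$ has a nearest vertex, and all its nearest vertices have
level at most one. By contrast, $p$ has the infinitely many nearest vertices
$P^no$, so $O$ contains no point of $\Gh p$. It follows that $X=\Gh O$, and that
$O$ meets $\gamma O$ for only finitely many $\gamma$. This gives~(ii). If
$\gamma o$ is nearest to $z\in X$, then $\gamma^{-1}z\in D^*\subset O$, which
gives~(iii).

By~(iii), a non-trivial element of $\Gamma$ that fixes a point of $X$ preserves a
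simplex of $\T$. It is thus conjugate in $\Gh$ to $R^{\pm1}$, $R^2$ or $A^{\pm1}$.
The eigenspaces of these matrices are definite, which gives~(iv).
\end{pf}

\subsection{The cusp}

Call a subset of $\Hb\setminus\{p\}$ \emph{$P$-bounded} if it is contained in
$\la P\ra L$ for some compact $L\subset\Hb\setminus\{p\}$.

\begin{prop}\label{prop:cusp}
There is a closed $P$-invariant subset $E$ of $\Hb\setminus\{p\}$, contained in
$X$, with the following properties.
\begin{enumerate}[(i)]
\item The complement of $E$ in $\Hb\setminus\{p\}$ is $P$-bounded.
\item The sets $\gamma E$, for $\gamma\in\Gamma/\la P\ra$, are pairwise disjoint
and locally finite in $X$.
\item $X=\Gamma(K\cup E)$ for some compact $K\subset X$.
\end{enumerate}
\end{prop}

\begin{pf}
Since $\iota P=\sigma\iota\sigma^{-1}$, the group $\Delta=\la P,\iota\ra$ is
infinite dihedral, and $\Gh/\Delta=\Gamma/\la P\ra$. Its elements multiply the
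vector $p$ by unit scalars. The orbit $\Delta o$ contains $v_0=Po$, $v_1=\iota o$,
$v_2=\iota v_0$ and $v_3=P^{-1}o$.

Let $V=\{z\in\Hb:|\la z,p\ra|\le\varepsilon|\la z,o\ra|\}$, a neighborhood of $p$.
We take $\varepsilon$ so small that the eight sets $\sigma^jV$ are disjoint, and
that $d_4,\dots,d_7$ are positive on $V$. Define
$$
E=\bigcap_{\gamma\in\Delta}\gamma V\setminus\{p\}
=\{z\ne p:\ |\la z,p\ra|\le\varepsilon|\la z,v\ra|\text{ for all }v\in\Delta o\}.
$$
Property~(i) is clear. Proposition~\ref{prop:tiling}(i) gives
$D^*\cap V\subset E$, so $X\subset\Gamma(K\cup E)$, where $K$ is $D$ minus the
interiors of the $\sigma^jV$.

Let $z\in E$. For a negative vector $v$, the vector $(P-1)^2v$ is a non-zero
multiple of $p$, so $\la z,P^nv\ra$ is a polynomial of degree two in $n$. Hence
$h_z$ has a minimum on $\Delta o$. After moving $z$ by $\Delta$, we may assume
that it is attained at $o$. Then $d_0,\dots,d_3\ge0$ and $z\in V\setminus\{p\}$, so
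$z\in D^*$. Moreover, the vertices nearest to $z$ are among $o,v_0,\dots,v_3$.
This shows that $E\subset X$, which completes~(iii), and that every vertex nearest
to a point of $E$ lies in $\Delta o$.

Consequently, if $\gamma\in\Gh$ and $\gamma E$ meets $D$, then
$\gamma^{-1}o\in\Delta o$, so $\gamma\in\sigma^j\Delta$ for some $j$. The eight
sets $\sigma^jE\subset\sigma^jV$ are disjoint, and~(ii) follows.
\end{pf}

\section{Topology of the quotient at infinity}\label{sec:topology}

The quotient $N=\Gamma\backslash(X\cap S^3)$ is an orientable 3-manifold. In this
section we prove the following.

\begin{thm}\label{thm:topology}
There is a homeomorphism $N\to M$ under which the holonomy $\pi_1(N)\to\Gamma$
becomes the quotient map $\pi_1(M)\to\Gamma$ of section~\ref{sec:family}.
\end{thm}

Let $Y=D\cap S^3$ and $Y^*=D^*\cap S^3$. Let $S_k\subset S^3$ be the spinal sphere
$d_k=0$, and let $C_k=S_k\cap S_{k+1}$. If $z$ and $\gamma z$ lie in $Y^*$, then
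$\gamma^{-1}o$ is nearest to $z$. So it is either $o$, or a vertex $v_k$ with
$z\in S_k$. By local finiteness, $N$ is therefore obtained from $Y^*/\la R\ra$ by
gluing $Y^*\cap S_1$ to $Y^*\cap S_0$ with the map $A$.

\subsection{Faces}

Write $q=f_0+f_1$. By~\eqref{eq:ball}, $C_0$ is given by $|f_0|=|f_1|=1$ and
$|1+q|^2=8$. So $q$ maps $C_0$ onto the circular arc
\begin{equation}\label{eq:arc}
|1+q|^2=8,\qquad|q|\le2,
\end{equation}
and it is two-to-one except over the endpoints $2\omega$ and $2\bar\omega$. Hence
$C_0$ is a Jordan curve. The points $p_{-1},p_0,p_1$ cut it into three edges. We
call $p_{-1}p_0$ and $p_0p_1$ \emph{short}, and $p_{-1}p_1$ \emph{long}. We use the
same words for their images in $C_k=\sigma^kC_0$.

\begin{lem}\label{lem:faces}
The set $Y\cap S_1$ is the union of a bigon with vertices $p_0,p_1$ and a
quadrilateral with vertices $p_1,p_2,p_0,p_{-1}$, in this cyclic order. Their sides
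are the six edges of $C_0\cup C_1$. The set $\Sigma=\bigcup_k(Y\cap S_k)$ is a tame
torus, and it bounds $Y$.
\end{lem}

\begin{pf}
By~\eqref{eq:rhombus} we have $d_{k-1}+d_{k+1}\ge d_k$, and hence
$d_k+d_{k+3}\ge0$. With~\eqref{eq:opposite}, this shows that
$Y\cap S_1=\{z\in S_1:d_0\ge0,\ d_2\ge0\}$.

On $S_1$, the function $d_0$ is positive at $(2,1)$ and negative at $(2/5,1)$. So
$S_1\cap\{d_0\le0\}$ is a closed disk bounded by $C_0$. Its image under $\iota$ is
the disk $S_1\cap\{d_2\le0\}$, bounded by $C_1$. By Lemma~\ref{lem:rhombus}, these
disks meet exactly in $p_0$ and $p_1$. Their complement in $S_1$ thus consists of
two open disks, each bounded by an arc of $C_0$ and an arc of $C_1$. The circle
fixed by $\iota$ lies in $S_1$, and meets the closed disks only in $p_0$ and $p_1$.
So $\iota$ preserves each of the open disks. As $\iota p_{-1}=p_2$, one of them has
both $p_{-1}$ and $p_2$ in its boundary. This gives the two faces.

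By Proposition~\ref{prop:tiling}(iii), no point of $Y^*$ lies on two
non-consecutive spheres $S_k$. So $\Sigma$ is a connected complex with 8 vertices,
24 edges and 16 faces, and each edge lies on two faces. The six faces at $p_0$ form
a single cycle: the quadrilaterals on $S_2$ and $S_1$, the bigon on $S_0$, the
quadrilaterals on $S_{-1}$ and $S_0$, and the bigon on $S_1$. Hence $\Sigma$ is a
closed surface in $S^3$ with Euler characteristic zero, i.e.\ a torus. It is tame
because it is semi-algebraic. The function $\min_kd_k$ has zero set $\Sigma$ in
$S^3$ and changes sign across each face, so $\Sigma$ bounds $Y$.
\end{pf}

\subsection{The cross-polytope}

We now view the $p_j$ as unit vectors in $\C^2=\R^4$. There $\sigma$ is
$\R$-linear, and $p_{j+4}=-p_j$. In the linear coordinates $(q-3,\,f_0-f_1)$ we have
\begin{equation}\label{eq:basis}
p_0=(2\omega-3,\,0),\qquad p_{\pm1}=(\bar\omega-2,\,\pm(1-\bar\omega)),\qquad
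p_2=(0,1).
\end{equation}
These four vectors form a real basis. So there is a unique $\R$-linear map
$\varphi:\C^2\to\C$ with $\varphi(p_j)=\zeta^{3j}$ for all $j$, and it satisfies
$\varphi\circ\sigma=\zeta^3\varphi$. We write
$\vartheta=\frac4\pi\arg\varphi\in\R/8\Z$.

\begin{lem}\label{lem:solid}
The map $\varphi$ does not vanish on $Y$. The angle $\vartheta$ changes by $+3$
along a short edge from $p_j$ to $p_{j+1}$, and by $+2$ along a long edge from
$p_{j+2}$ to $p_j$. The set $Y$ is a solid torus, and $\varphi$ induces an
isomorphism $\pi_1(Y)\to\pi_1(\C^*)$.
\end{lem}

\begin{pf}
The orthants of the basis~\eqref{eq:basis} cut $S^3$ into sixteen spherical
tetrahedra. Eight of them, the \emph{inner} ones, are
$[p_{k-2},p_{k-1},p_k,p_{k+1}]$. The eight \emph{outer} ones are
$[p_j,p_{j+3},p_{j+6},p_{j+9}]$.

Let $z$ be a point of the inner tetrahedron above, other than a vertex. For some
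$0<s<1$, the point $sz$ is a convex combination of the vertices. These lie on
$S_k$, so $|f_k(sz)|\le1$. Now $f_k(sz)=\frac32-s\ell$, where
$\ell=\frac32-f_k(z)$ satisfies $|\ell|^2\le x^2+y^2=\frac54$. Therefore
$$
3\re\ell\ \ge\ \frac5{4s}+s|\ell|^2\ >\ \frac54+|\ell|^2,
$$
which says that $d_k(z)<0$. Thus $Y$ is contained in the union of the outer
tetrahedra. The vertices of an outer tetrahedron are sent by $\varphi$ to four
consecutive powers of $\zeta$, and these lie in an open half plane. So $\varphi$
does not vanish on $Y$.

Let $\mu$ be the coefficient of $p_0$ in the basis~\eqref{eq:basis}. A point of $Y$
with $\mu>0$ lies in an outer tetrahedron with vertex $p_0$, so it has
$\vartheta\in[-3,3]$. In the same way, $\mu<0$ implies $\vartheta\in[1,7]$.
By~\eqref{eq:basis}, $\mu$ depends only on $q$, and vanishes on the real line
$q=3+s(\bar\omega-2)$, $s\in\R$. On that line,
$$
|1+q|^2-8=2(s-1)(s-4),
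$$
and $|q|>2$ for $s=4$. So the line meets the arc~\eqref{eq:arc} only at
$q=1+\bar\omega=q(p_{\pm1})$, where it crosses it. Hence, apart from $p_{\pm1}$,
we have $\mu>0$ on the short edges of $C_0$ and $\mu<0$ on the long one. It follows
that along the loop $p_{-1},p_0,p_1,p_{-1}$, a continuous lift of $\vartheta$ takes
the values $-3,0,3,5$ at the vertices. Applying $\sigma$ gives the second
assertion. We also see that $\varphi(C_0)$ generates $\pi_1(\C^*)$.

The torus $\Sigma$ lies in the open solid torus $S^3\setminus\ker\varphi$, where it
is compressible by the loop theorem. A compressible torus in an irreducible
orientable 3-manifold bounds a solid torus or lies in a
ball~\cite[\S1.2]{hatcher}. The second case is excluded since
$C_0\subset\Sigma$. So $Y$ is a solid torus, and the surjection
$\pi_1(Y)\to\pi_1(\C^*)$ is an isomorphism.
\end{pf}

\subsection{Side pairings and edge cycles}

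Let $\widetilde Y$ be the universal cover of $Y$. By Lemma~\ref{lem:solid}, a lift
of $\vartheta$ labels its vertices bijectively by the integers, the vertex $n$
lying over $p_{3n}$. Since $\varphi\circ R=\zeta^{-2}\varphi$, the deck group of
$\widetilde Y\to Y/\la R\ra$ is generated by a lift $r$ of $R$ that acts by
$n\mapsto n-2$.

By the last two lemmas, the faces of $\widetilde Y$ are
$$
Q_n=(n,\,n+3,\,n+5,\,n+2),\qquad B_n=(n,\,n+3),\qquad n\in\Z.
$$
The bigon $B_n$ shares an edge $e_n$ with $Q_n$, and an edge $e_n'$ with $Q_{n-2}$.
The long edge $l_n=(n,n+2)$ is shared by $Q_n$ and $Q_{n-3}$.

The faces $Q_3$ and $B_0$ lie over $S_1$, while $Q_0$ and $B_{-3}$ lie over $S_0$.
By~\eqref{eq:Ap}, the gluing map $A$ lifts to
$$
a:Q_3\to Q_0,\quad(3,6,8,5)\mapsto(0,2,5,3),\qquad\qquad
b:B_0\to B_{-3},\quad(0,3)\mapsto(-3,0).
$$
The edges $e_0$ and $e'_{-3}$ lie over $C_0$, which is preserved by $A$. So
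$b(e_0)=e'_{-3}$ and $b(e'_0)=e_{-3}$. The six edges of $Y/\la R\ra$ fall into two
cycles:
\begin{gather*}
e'_5\xrightarrow{\ a\ }l_3\xrightarrow{\ a\ }e_0\xrightarrow{\ b\ }e'_{-3}
\xrightarrow{\,r^{-4}\,}e'_5,\\
e_3\xrightarrow{\ a\ }l_0\xrightarrow{\,r^{-3}\,}l_6\xrightarrow{\ a\ }e'_2
\xrightarrow{\ r\ }e'_0\xrightarrow{\ b\ }e_{-3}\xrightarrow{\,r^{-3}\,}e_3 .
\end{gather*}
Recall that the vertices do not belong to $N$. By van Kampen's theorem, $\pi_1(N)$
is obtained from $\pi_1(Y/\la R\ra)=\la r\ra$ by adding a generator for each pair
of faces and a relation for each edge cycle:
$$
\pi_1(N)=\la\, r,a,b\mid r^{-4}ba^2,\ \ r^{-3}brar^{-3}a\,\ra .
$$
The holonomy sends $r,a,b$ to $R,A,A$. Substituting $b=r^4a^{-2}$ turns the second
relator into $ra^{-2}rar^{-3}a$, which is the relation~\eqref{eq:pres}. We have
found an isomorphism $\pi_1(N)\to\pi_1(M)$ that commutes with the maps to $\Gamma$.

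\medskip
\noindent\textbf{Proof of Theorem~\ref{thm:topology}:}
We use the following case of Waldhausen's
theorem~\cite[Corollary~6.5]{waldhausen}. \emph{Consider two compact orientable
irreducible 3-manifolds, each bounded by one incompressible torus. An isomorphism
of their fundamental groups that maps a peripheral subgroup into a peripheral
subgroup is induced by a homeomorphism.}

Since $P$ is a Heisenberg translation,
$(S^3\setminus\{p\})/\la P\ra\simeq\R^2\times S^1$. By
Proposition~\ref{prop:cusp}, $N$ agrees with this manifold outside compact sets. So
$N$ is the interior of a compact manifold $\overline N$ bounded by one torus.

The figure eight knot group is neither cyclic nor a non-trivial free product. So an
embedded sphere in $N$ cuts off a simply connected piece of $\overline N$. This
piece cannot have a torus in its boundary. It therefore lifts to
$X\cap S^3\subset S^3$, and it is a ball by Alexander's theorem. Thus $\overline N$
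is irreducible. Its boundary is incompressible, because it is not a solid torus.
Finally, $M$ is hyperbolic~\cite{riley}, so every subgroup $\Z^2$ of $\pi_1(M)$
lies in a peripheral subgroup. Waldhausen's theorem now applies.\hfill$\Box$

\section{Stability of the uniformization}\label{sec:stability}

The group $\Gamma$ still acts on $X$ through $\rho_0$. A dot will denote a
derivative with respect to $t$.

\begin{thm}\label{thm:stable}
For small $|t|$, the group $\rho_t(\Gamma)$ is discrete. If $\Omega_t$ denotes its
domain of discontinuity, there is a diffeomorphism $F_t:X\to\Hc\cup\Omega_t$ such
that $F_t(\gamma z)=\rho_t(\gamma)F_t(z)$ for all $\gamma\in\Gamma$.
\end{thm}

\subsection{Conjugating the cusps}

The fixed point of $P_t$ is the kernel of the rank two matrix $P_t-e^{it}$, so it
depends smoothly on $t$. After conjugating $\rho_t$ by a smooth family of
isometries, we may assume that it is always $p$. The principal logarithm
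$L_t\in\mathfrak{su}(2,1)$ of $P_t$ is smooth in $t$, and has eigenvalues
$it,-2it,it$. In Siegel coordinates, the flow $e^{sL_t}$ is therefore given by
$$
\frac{dw_1}{ds}=-\bar\beta w_2+i\eta,\qquad\frac{dw_2}{ds}=-3it\,w_2+\beta,
$$
where $\beta\in\C$ and $\eta\in\R$ depend smoothly on $t$. We have $\beta(0)\ne0$
because $(P-1)^2\ne0$. Conjugating by a rotation and a dilation, we may assume
$\beta=1$.

The function $\tau_t=\re w_2+3t\im w_1$ has constant derivative $1+3t\eta$ along the
flow. So for small $|t|$, every flow line in $\Hb\setminus\{p\}$ crosses the slice
$\{\tau_t=0\}$ exactly once, and transversely. For $w\in\{\tau_0=0\}$, let $n_t(w)$
be the Heisenberg translation that moves $w$ to the slice $\{\tau_t=0\}$ without
changing its coordinates $\im w_1$ and $\im w_2$. Then $w\mapsto n_t(w)w$ is a
diffeomorphism between the two slices. Define
$k_t:\Hb\setminus\{p\}\to SU(2,1)$ by
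$$
k_t(e^{sL_0}w)=e^{sL_t}\,n_t(w)\,e^{-sL_0}\qquad(s\in\R,\ \tau_0(w)=0).
$$
Then $k_0=1$ and $k_t(Pz)=P_tk_t(z)P^{-1}$. The map
$$
\Phi_t(z)=k_t(z)\,z
$$
is a diffeomorphism of $\Hb\setminus\{p\}$, and $\Phi_t\circ P=P_t\circ\Phi_t$.

\subsection{Extending the conjugacy}

Take $E$ as in Proposition~\ref{prop:cusp}. Since $E$ is closed in
$\Hb\setminus\{p\}$, part~(iii) of that proposition has the following consequence.
\begin{itemize}
\item[$(*)$] If $E'\subset E$ is $P$-invariant and has $P$-bounded complement, then
$X=\Gamma(K'\cup E')$ for some compact $K'\subset X$.
\end{itemize}
Choose a smooth $P$-invariant function $\chi$ on $\Hb\setminus\{p\}$, supported in
the interior of $E$, such that the support of $1-\chi$ is $P$-bounded. From now on
$E'$ denotes the complement of the support of $1-\chi$, and $K'$ is given by~$(*)$.

The derivative $u_t(\gamma)=\dot\rho_t(\gamma)\rho_t(\gamma)^{-1}$ satisfies
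$u_t(\gamma\gamma')=u_t(\gamma)+\operatorname{Ad}\rho_t(\gamma)\,u_t(\gamma')$. We
look for maps $\xi_t:X\to\mathfrak{su}(2,1)$, smooth in $(t,z)$, such that
\begin{equation}\label{eq:cocycle}
\xi_t(\gamma z)=u_t(\gamma)+\operatorname{Ad}\rho_t(\gamma)\,\xi_t(z).
\end{equation}
The action on $X$ is proper, so there is a smooth function $\psi$ whose
$\Gamma$-translates form a locally finite partition of unity. Then
$\xi^0_t(z)=\sum_\gamma\psi(\gamma^{-1}z)\,u_t(\gamma)$
satisfies~\eqref{eq:cocycle}. The map $\dot k_tk_t^{-1}$ satisfies it for
$\gamma\in\la P\ra$. We set
$$
\xi_t=\chi\,\dot k_tk_t^{-1}+(1-\chi)\,\xi^0_t\qquad\text{on }E,
$$
extend $\xi_t$ to $\Gamma E$ by~\eqref{eq:cocycle}, and set $\xi_t=\xi_t^0$
elsewhere. By Proposition~\ref{prop:cusp}(ii), this is a well defined smooth
solution of~\eqref{eq:cocycle}.

For each $z\in X$, let $T_t(z)\in SU(2,1)$ solve the linear equation
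$$
\dot T_t(z)=\xi_t(z)\,T_t(z),\qquad T_0(z)=1 .
$$
By uniqueness of solutions, $T_t(\gamma z)=\rho_t(\gamma)T_t(z)\rho_0(\gamma)^{-1}$,
and $T_t=k_t$ wherever $\chi=1$. So the smooth map
$$
F_t:X\to\Hb,\qquad F_t(z)=T_t(z)\,z
$$
is equivariant, and it agrees with $\Phi_t$ wherever $\chi=1$. It sends $\Hc$ into
$\Hc$ and $X\cap S^3$ into $S^3$, and $F_0$ is the inclusion.

\subsection{Completeness}\mbox{}

\medskip
\noindent\textbf{Proof of Theorem~\ref{thm:stable}:}
For small $|t|$, the differential of $F_t$ is invertible on the compact set $K'$. We
fix such a $t$. The differential is also invertible on the open set $E'$, hence
everywhere by equivariance. So $F_t$ is a local diffeomorphism of manifolds with
boundary.

We claim that for some $\varepsilon>0$ and every $z\in\Hc$, the local inverse of
$F_t$ at $z$ is defined on the hyperbolic $\varepsilon$-ball about $F_t(z)$. The
complement of $\Phi_t(E')$ is $P_t$-bounded. It remains so if we add the hyperbolic
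1-neighborhood of its part in $\Hc$, because unit balls near $S^3$ are small. Hence
there is a $P$-invariant set $E''\subset E'$, with $P$-bounded complement, such that
for $z\in E''\cap\Hc$ the unit ball about $F_t(z)$ lies in $\Phi_t(E')$. For these
$z$, the inverse is $\Phi_t^{-1}$. By~$(*)$ and equivariance, it remains to treat
points $z$ in a compact subset of $X$. There the local inverses are defined on
Euclidean neighborhoods in $\Hb$ of a uniform radius, and these contain hyperbolic
balls of the same radius. This proves the claim.

It follows that $F_t:\Hc\to\Hc$ is a covering, hence a diffeomorphism. Then $F_t$ is
injective on all of $X$, since otherwise two disjoint open sets would have images
that overlap inside $\Hc$. So $\Gamma$ acts properly through $\rho_t$ on the open set
$F_t(X)\supset\Hc$. In particular $\rho_t(\Gamma)$ is discrete, and
$F_t(X)\subset\Hc\cup\Omega_t$.

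Suppose that some $z\in\Omega_t$ is not in $F_t(X)$. By properness, the set
$\rho_t(\Gamma)F_t(K')$ is closed in $\Hc\cup\Omega_t$. So some geodesic ray ending
at $z$ avoids it. This ray is covered by the disjoint open sets $F_t(\gamma E')$,
$\gamma\in\Gamma/\la P\ra$, so it lies in one of them. We may assume that this set
is $F_t(E')=\Phi_t(E')$. Since $p\notin\Omega_t$, the point $\Phi_t^{-1}(z)$ is
defined, and it lies in the closure of $E'$. At this point $\chi=1$, so it belongs
to $X$ and $F_t$ maps it to $z$. This is a contradiction.\hfill$\Box$

\medskip
\noindent\textbf{Proof of Theorem~\ref{thm:main}:}
For small $|t|$, the map $F_t$ conjugates the free action of $\Gamma$ on
$X\cap S^3$ to its action on $\Omega_t$ through $\rho_t$. So $\rho_t$ is faithful on
$\Gamma$, and its manifold at infinity is identified with $N$. By
Theorem~\ref{thm:topology}, this manifold is $M$ and the holonomy is
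$\rho_t$.\hfill$\Box$

\begin{thebibliography}{99}

\bibitem{acosta}
M.~Acosta.
\newblock Spherical CR Dehn surgeries.
\newblock {\em Pacific J. Math.}, 284:257--282, 2016.

\bibitem{acostaWLC}
M.~Acosta.
\newblock Spherical CR uniformization of Dehn surgeries of the Whitehead link
complement.
\newblock {\em Geom. Topol.}, 23:2593--2664, 2019.

\bibitem{bg}
N.~Bergeron and T.~Gelander.
\newblock A note on local rigidity.
\newblock {\em Geom. Dedicata}, 107:111--131, 2004.

\bibitem{bowditch}
B.~H. Bowditch.
\newblock Spaces of geometrically finite representations.
\newblock {\em Ann. Acad. Sci. Fenn. Math.}, 23:389--414, 1998.

\bibitem{conway}
J.~H. Conway.
\newblock {\em The Sensual (Quadratic) Form}.
\newblock Mathematical Association of America, 1997.

\bibitem{deraux}
M.~Deraux.
\newblock A 1-parameter family of spherical CR uniformizations of the figure eight
knot complement.
\newblock {\em Geom. Topol.}, 20:3571--3621, 2016.

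\bibitem{derauxfalbel}
M.~Deraux and E.~Falbel.
\newblock Complex hyperbolic geometry of the figure eight knot.
\newblock {\em Geom. Topol.}, 19:237--293, 2015.

\bibitem{falbel}
E.~Falbel.
\newblock A spherical CR structure on the complement of the figure eight knot with
discrete holonomy.
\newblock {\em J. Differential Geom.}, 79:69--110, 2008.

\bibitem{goldman}
W.~M. Goldman.
\newblock {\em Complex Hyperbolic Geometry}.
\newblock Oxford University Press, 1999.

\bibitem{hatcher}
A.~Hatcher.
\newblock {\em Notes on Basic 3-Manifold Topology}.
\newblock Lecture notes, Cornell University.

\bibitem{maxie23}
J.~Ma and B.~Xie.
\newblock Figure-eight knot is always over there.
\newblock Preprint, arXiv:2310.05408.

\bibitem{maxie26}
J.~Ma and B.~Xie.
\newblock Spherical CR uniformizations of a sequence of hyperbolic 3-manifolds.
\newblock Preprint, arXiv:2608.11571.

\bibitem{pwx}
J.~R. Parker, J.~Wang, and B.~Xie.
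\newblock Complex hyperbolic $(3,3,n)$ triangle groups.
\newblock {\em Pacific J. Math.}, 280:433--453, 2016.

\bibitem{riley}
R.~Riley.
\newblock A quadratic parabolic group.
\newblock {\em Math. Proc. Cambridge Philos. Soc.}, 77:281--288, 1975.

\bibitem{schwartzWLC}
R.~E. Schwartz.
\newblock Degenerating the complex hyperbolic ideal triangle groups.
\newblock {\em Acta Math.}, 186:105--154, 2001.

\bibitem{schwartzBook}
R.~E. Schwartz.
\newblock {\em Spherical CR Geometry and Dehn Surgery}, volume 165 of {\em Annals
of Mathematics Studies}.
\newblock Princeton University Press, 2007.

\bibitem{waldhausen}
F.~Waldhausen.
\newblock On irreducible 3-manifolds which are sufficiently large.
\newblock {\em Ann. of Math. (2)}, 87:56--88, 1968.

\end{thebibliography}

\end{document}
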